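\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title{Eigenvalue asymptotics for multilevel Toeplitz band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the theorem of Schmidt, Spitzer and Hirschman to non-selfadjoint multilevel Toeplitz band matrices. For almost every symbol, in any dimension, we determine the limiting eigenvalue distribution when the sides of the box tend to infinity one after another. For nine-point symbols it suffices that the length exceeds a fixed power of the width. The order of the sides matters, so there is in general no unrestricted limit. In dimension two we treat all lattice directions, and deduce that the amoeba formula holds, without any random perturbation, along a sequence of elongated convex polygons.
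\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $F\subset\Z^d$ be a finite set containing $0$, and consider the Laurent polynomial
\begin{equation}
p(\zeta)=\sum_{k\in F}a_k\zeta^k,\qquad \zeta\in(\C^*)^d .
\end{equation}
We identify $p$ with its coefficient vector in $\C^F$, and ``almost every'' (a.e.) refers to Lebesgue measure. The operator $u\mapsto\sum a_ku(\cdot+k)$, compressed to a finite set $\Lambda\subset\Z^d$, has the matrix
\[
T_\Lambda(p)=(a_{l-k})_{k,l\in\Lambda}.
\]
When $\Lambda$ is a box with sides $n_1,\dots,n_d$, this is a \emph{$d$-level Toeplitz band matrix}, and we use the side lengths as subscripts in place of $\Lambda$. Let $\xi_\Lambda(p)$ be the normalized counting measure of the eigenvalues, and put
\begin{equation}
U_\Lambda(p)=\frac1{|\Lambda|}\log|\det T_\Lambda(p)| .
\end{equation}
Thus $U_\Lambda(p-z)=\int\log|z-\lambda|\,\xi_\Lambda(p)(d\lambda)$ is the \emph{potential} of $\xi_\Lambda(p)$.

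For a subharmonic function $\phi$ on $\C^*$ we write
\begin{equation}\label{defS}
\sS_x\,\phi(x)=\inf_{\mu\in\R}\ \frac1{2\pi}\int_0^{2\pi}\phi(e^{\mu+i\theta})\,d\theta .
\end{equation}
The case $d=1$ was settled by Schmidt and Spitzer \cite{SS60} and Hirschman \cite{Hi67}, see also \cite[Chapter 11]{BG05}. If $p$ has terms of both positive and negative degree, then
\begin{equation}\label{ssh}
\lim_{n\to\infty}U_n(p-z)=\sS_x\log|p(x)-z|
\end{equation}
for all $z$ outside a finite union of analytic arcs, and $\xi_n(p)$ converges to the measure with this potential.

\subsection{Passing to several levels}
The problem addressed here is to find the analogue of \eqref{ssh} for $d\geq2$, and to decide whether the eigenvalue distribution converges when all sides tend to infinity. In physics this is the question of the open boundary spectrum of a non-Hermitian lattice; see \cite[Section I]{XXH24} and the review \cite{XHY26}.

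A multilevel matrix is block Toeplitz in its first direction. Widom's formula \cite{Wi74} expresses its determinant as a sum
\begin{equation}\label{widom0}
\pm\sum_I C_I\,\lambda_I^{\,n_1},
\end{equation}
where the $\lambda_I$ describe propagation along that direction and the $C_I$ come from the two ends. One obtains a formula like \eqref{ssh} provided that the coefficient of the largest $\lambda_I$ is not zero. This is a hypothesis in the theorems of \cite{Wi74,De12}, and Section \ref{sec:example} shows that the resulting formula can be wrong for scalar two-level matrices. Our main task is to control these coefficients for cross-sections of every size.

\section{Main results}
We first describe the limits on boxes. We then turn to other lattice directions and to the amoeba formula. All limits of measures are weak limits.

\subsection{Eigenvalue asymptotics on boxes}
Define the \emph{nested potential}
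\begin{equation}\label{Psi}
\Psi(p)=\sS_{\zeta_1}\sS_{\zeta_2}\cdots\sS_{\zeta_d}\log|p(\zeta)| .
\end{equation}

\begin{theo}\label{t1}
Let $d\geq2$, $r\geq2$ and $F=\{-r,\dots,r\}^d$. For a.e.\ $p\in\C^F$ the successive limits below exist, and
\[
\lim_{n_d\to\infty}\cdots\lim_{n_1\to\infty}\xi_{n_1,\dots,n_d}(p)=\frac1{2\pi}\Delta_z\Psi(p-z).
\]
\end{theo}

For nine-point symbols the two sides may grow together.

\begin{theo}\label{t2}
Let $F=\{-1,0,1\}^2$. There is an absolute constant $C$ such that for a.e.\ $p\in\C^F$,
\[
\xi_{L,W}(p)\longrightarrow\frac1{2\pi}\Delta_z\Psi(p-z)\qquad\text{as }W\to\infty,\ L\geq W^C .
\]
\end{theo}

The operations in \eqref{Psi} do not commute, and the convergence question has a negative answer.

\begin{cor}\label{c1}
Let $F=\{-r,\dots,r\}^2$, $r\geq1$. There is a non-empty open subset of $\C^F$ such that, for a.e.\ $p$ in it, $\xi_{L,W}(p)$ has no limit as $\min(L,W)\to\infty$.
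\end{cor}

\subsection{Other directions, the amoeba formula and related results}
In this subsection $d=2$. A \emph{convex lattice polygon} is the intersection of $\Z^2$ with a convex polygon. We assume that
\begin{equation}\label{F}
F\text{ is a convex lattice polygon containing }\pm e_1,\ \pm e_2 .
\end{equation}
Let $v=(v_1,v_2)$ be a primitive vector, complete it to a basis $(v,v')$ of $\Z^2$, and set $q=|v_1|+|v_2|$. In the variables $x=\zeta^v$, $y=\zeta^{v'}$ put
\[
\Psi_v(p)=\sS_x\sS_y\log|p| .
\]
We consider a parallelogram whose last row is slightly shortened at both ends. With $\ell=\lfloor\sqrt L\rfloor$, let
\begin{equation}\label{hex}
\Lambda(v;L,W)=\{iv+jv';\ 1\leq i\leq L,\ 1\leq j\leq W\}\cup\{iv+(W+1)v';\ \ell<i\leq L-\ell\}.
\end{equation}
This is a convex lattice polygon.

\begin{theo}\label{t3}
Assume \eqref{F}. For a.e.\ $p\in\C^F$ and every basis $(v,v')$,
\[
\lim_{\substack{W\to\infty\\ q\mid W}}\ \lim_{L\to\infty}\xi_{\Lambda(v;L,W)}(p)=\frac1{2\pi}\Delta_z\Psi_v(p-z).
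\]
\end{theo}

Wang, Song and Wang \cite{WSW24} proposed that for a generic shape the limiting potential is $\Phi(p-z)$, where
\begin{equation}
\Phi(p)=\inf_{\mu\in\R^2}\frac1{(2\pi)^2}\int_{[0,2\pi]^2}\log|p(e^{\mu+i\theta})|\,d\theta
\end{equation}
is the minimum of the Ronkin function. This is known as the \emph{amoeba formula}. Recall that $(\Lambda_n)$ is a F{\o}lner sequence if $|(\Lambda_n+k)\setminus\Lambda_n|=o(|\Lambda_n|)$ for each $k\in\Z^2$.

\begin{theo}\label{t4}
There is a F{\o}lner sequence of convex lattice polygons $\Lambda_n$ such that, for every $F$ satisfying \eqref{F} and a.e.\ $p\in\C^F$,
\[
U_{\Lambda_n}(p)\to\Phi(p),\qquad \xi_{\Lambda_n}(p)\to\frac1{2\pi}\Delta_z\Phi(p-z).
\]
Along any F{\o}lner sequence, $\limsup U_{\Lambda_n}(p)\leq\Phi(p)$ for every $p$.
\end{theo}

The last inequality is elementary. The theorem says that it is attained, so the amoeba potential is the largest one that the geometry can produce.

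The limit formulas themselves come from the physics literature. Dependence on the geometry was observed in \cite{ZYF22}. The nested potentials were written down by Xiong, Xing and Hu \cite{XXH24}, who compared them with the amoeba formula. Wang, Pi, Liu, Li and Liu \cite{WPL25} attached them to successive limits, in the form of ``strip generalized Brillouin zones''. Both papers predict that the spectrum can depend on the ratio of the sides. Their derivations apply the one-dimensional formula to a strip with many bands, which presupposes that the leading coefficient in \eqref{widom0} does not vanish. Theorems \ref{t1}, \ref{t2} and \ref{t3} prove the strip formula for almost every symbol. We know of no earlier proof of it, or of the amoeba formula for unperturbed band matrices, on a set of symbols of positive measure.

For block Toeplitz matrices with a fixed block size, Widom's theory was developed further in \cite{De12}, and by transfer matrices in \cite{KS24,KS26}. The effect of small or vanishing $C_I$ in multiband chains is discussed in \cite{YXL26}.

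All our domains are elongated. We do not determine the limit on boxes with comparable sides, and we do not prove the amoeba formula on the dilates of a fixed shape such as a disc.

\subsection{An exceptional symbol}\label{sec:example}
The words ``almost every'' cannot be dropped. With $x=e^{i\theta_1}$, $y=e^{i\theta_2}$, $\theta_j\in\C$, let
\[
p_0=\cos\theta_2+i\sin\theta_1\sin\theta_2=\tfrac12(1+\sin\theta_1)\,y+\tfrac12(1-\sin\theta_1)\,y^{-1}.
\]
Jensen's formula gives
\begin{equation}\label{ex1}
\sS_y\log|p_0|=\log\frac{|x+x^{-1}|}4,\qquad \sS_x\log|p_0|=\log\max_\pm\frac{|1\pm\cos\theta_2|}2 .
\end{equation}
Hence
\begin{equation}\label{ex2}
\sS_x\sS_y\log|p_0|=-\log4,\qquad \sS_y\sS_x\log|p_0|\geq-\log2 .
\end{equation}
On the other hand, by diagonalizing $T_L(\sin\theta_1)$ one finds that $T_{L,W}(p_0)$ has the eigenvalues $\sin\frac{k\pi}{L+1}\cos\frac{l\pi}{W+1}$. Their distribution converges as $\min(L,W)\to\infty$, and the limit has potential $-\log4$ at $z=0$. The nested formula is therefore false for the symbol $p_0(y,x)$.

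\subsection{Outline of the proof}
Section \ref{sec:gen} derives \eqref{widom0} in a form that allows singular blocks and a varying cross-section. We then control the boundary coefficients in three ways.

In Section \ref{sec:box} we show that analytic continuation in $p$ permutes the $C_I$ transitively. Their sum is $1$, so none vanishes identically. For nine-point symbols transitivity fails. In Section \ref{sec:nine} we instead bound all the coefficients from below at one symbol, and carry the bound to almost every other one along a chain of $\mO(\log W)$ discs. In Section \ref{sec:dir} we use the shortened row in \eqref{hex}. It changes the transfer matrix by rank one, and this couples the mode selected by each end to the dominant mode. Section \ref{sec:conv} passes from determinants to eigenvalues.

\section{Generalities on block band matrices}\label{sec:gen}
The first two subsections are a version of the transfer matrix proof of Widom's formula, cf.\ \cite{KS24,KS26}.

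\subsection{The transfer operator}
Let $A(x)=\sum_{|i|\leq r}A_ix^i$ with $w\times w$ matrices $A_i$, and put $m=rw$, $Q=\det A$. In terms of $Y_k=(u(k-r),\dots,u(k+r-1))\in\C^{2m}$, the equation $\sum A_iu(k+i)=0$ reads $\sB Y_{k+1}=\sA Y_k$. Here $\sB=\mathrm{diag}(1,\dots,1,A_r)$, and $\sA$ is the block companion matrix with last block row $-(A_{-r},\dots,A_{r-1})$. We have $\det(\sA-x\sB)=x^mQ(x)$.

Define the \emph{transfer operator} $\cM$ on $\bigwedge^m\C^{2m}$ by
\[
(\cM\omega)\wedge\eta=(\textstyle\bigwedge^m\sA)\omega\wedge(\bigwedge^m\sB)\eta\qquad\text{for all }\omega,\eta .
\]
It is polynomial in the $A_i$, and equals $\det A_r\cdot\bigwedge^m(\sB^{-1}\sA)$ if $A_r$ is invertible. Let $e$ be the exterior product of the last $m$ coordinate vectors, and $e^*$ the corresponding coordinate functional.

\begin{lemma}\label{l:transfer}
Let $A^{(1)},\dots,A^{(L)}$ be such symbols, with transfer operators $\cM_1,\dots,\cM_L$. Then
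\[
\det\big(A^{(k)}_{l-k}\big)_{1\leq k,l\leq L}=\pm\, e^*(\cM_L\cdots\cM_1e),
\]
with a sign depending only on $L,r,w$.
\end{lemma}
\begin{proof}
By continuity we may take all $A_r^{(k)}$ invertible. Consider vectors $(u(1),\dots,u(L+r))$, extended by $0$ to the left, and let $g(k)=\sum A_i^{(k)}u(k+i)$, $1\leq k\leq L$. The map $u\mapsto(g,u(L+1),\dots,u(L+r))$ has the determinant we want. The map $u\mapsto(u(1),\dots,u(r),g)$ is block triangular with determinant $\prod\det A_r^{(k)}$. Up to sign, the quotient is the determinant of $(u(1),\dots,u(r))\mapsto(u(L+1),\dots,u(L+r))$ on the solutions of $g=0$. This map is the lower right $m\times m$ block of the product of the matrices $\sB^{-1}\sA$.
\end{proof}

\subsection{The spectrum of $\cM$}
Suppose that $Q\not\equiv0$. Let $x_1,\dots,x_{2m}\in\C\cup\{\infty\}$ be the roots of $x^mQ$, regarded as a polynomial of degree $2m$. Choose $x_0\in\C^*$ with $Q(x_0)\neq0$, and put
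\[
G=\sA-x_0\sB,\qquad N=G^{-1}\sB .
\]
The eigenvalues of $N$ are $\nu_i=1/(x_i-x_0)$. Let $(f_i)$ be a corresponding Jordan basis. For $|I|=m$ let $f_I=\bigwedge_{i\in I}f_i$, let $(f_I^*)$ be the dual basis, and set
\[
\lambda_I=\det G\prod_{i\in I}(1+x_0\nu_i)\prod_{i\notin I}\nu_i .
\]
Call $I$ \emph{admissible} if $\lambda_I\neq0$, that is, if $I$ contains every $i$ with $x_i=\infty$ and no $i$ with $x_i=0$. Passing from one admissible set to another by replacing $i$ with $j$ multiplies $\lambda_I$ by $x_j/x_i$.

\begin{prop}\label{p:spec}
The eigenvalues of $\cM$ are the $\lambda_I$, and
\begin{equation}\label{radius}
\max_I\log|\lambda_I|=\sS_x\log|Q(x)| .
\end{equation}
If the roots of $Q$ in $\C^*$ are simple, then for all large $n$,
\begin{equation}\label{power}
\cM^n=\sum_{I\text{ admissible}}\lambda_I^n\,f_I\otimes f_I^* .
\end{equation}
\end{prop}
\begin{proof}
Since $\sA=G(1+x_0N)$ and $\sB=GN$, the operator $\cM$ is the limit as $\varepsilon\to0$ of
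\[
\det G\,\det(N+\varepsilon)\,{\textstyle\bigwedge^m}\big((N+\varepsilon)^{-1}+x_0\big).
\]
So it is triangular in the basis $(f_I)$, with diagonal $(\lambda_I)$. It also preserves the number of factors taken from each generalized eigenspace of $N$. If the roots in $\C^*$ are simple, each summand of this grading either is a line $\C f_I$ with $I$ admissible or carries only the eigenvalue $0$. This gives \eqref{power}.

We have $x^mQ=\det G\prod(1+x_0\nu_i-x\nu_i)$. By Jensen's formula the mean of $\log|Q|$ over $|x|=e^\mu$ is
\[
\log|\det G|-m\mu+\sum_i\max\big(\log|1+x_0\nu_i|,\ \mu+\log|\nu_i|\big),
\]
which is at least $\log|\lambda_I|$ for all $I$. Order the roots by increasing modulus. Equality holds for $I=\{m+1,\dots,2m\}$ when $|x_m|\leq e^\mu\leq|x_{m+1}|$. If there is no such $\mu$, then $x_{m+1}=0$ or $x_m=\infty$, and both sides of \eqref{radius} are $-\infty$.
\end{proof}

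\subsection{Changing one row}
The next lemma is a finite-dimensional relative of Coburn's lemma for Toeplitz operators. When all roots are simple it amounts to the non-vanishing of Cauchy determinants.

\begin{lemma}\label{l:rank1}
Let $A(x)$ and $A'(x)$ differ in a single row. Suppose that $QQ'\not\equiv0$ and that its roots in $\C^*$ are simple. Use the same $x_0$ for both symbols. Then $(f'_J)^*(f_I)\neq0$ for all $I$ admissible for $A$ and all $J$ admissible for $A'$.
\end{lemma}
\begin{proof}
The matrix $G'(N'-N)=(\sB'-\sB)-(G'-G)N$ has at most one non-zero row. Hence $(N'-N)u=\chi(u)b$ for some vector $b$ and linear form $\chi$. Let $X$ be spanned by the $f_i$, $i\in I$, and $X'$ by the $f'_j$, $j\notin J$. We must show that $X\cap X'=0$.

The spaces $X$ and $X'$ are invariant under $N$ and $N'$ respectively. The restrictions have no common eigenvalue: the roots in $\C^*$ are different, the root $0$ does not occur in $X$, and $\infty$ does not occur in $X'$. In the same way, the maps induced on $\C^{2m}/X$ and $\C^{2m}/X'$ have no common eigenvalue.

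Suppose that $X\cap X'\neq0$, so that also $X+X'\neq\C^{2m}$. If $\chi$ vanishes on $X\cap X'$, then $N=N'$ on this space, which is therefore invariant. This gives a common eigenvalue of the restrictions. Otherwise $b\in X+X'$, because $\chi(u)b=N'u-Nu\in X+X'$ for $u\in X\cap X'$. Then $X+X'$ is invariant under both matrices, and they induce the same map on the quotient. This gives a common eigenvalue of the quotient maps. Both cases are impossible.
\end{proof}

\subsection{Continuity of $\sS$}
Kiselman's minimum principle \cite{Ki78} states that if $H(s,a)$ is plurisubharmonic on $\C^k\times\mathcal D$ and independent of $\mathrm{Im}\,s$, then $\inf_sH(s,a)$ is plurisubharmonic on $\mathcal D$, the constant $-\infty$ being allowed. Thus $\sS_x$ preserves plurisubharmonicity in the remaining variables. In particular $\Psi$, $\Psi_v$ and $\Phi$ are plurisubharmonic in $p$.

\begin{lemma}\label{l:S}
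Let $\phi_n$ and $\phi\not\equiv-\infty$ be subharmonic on $\C^*$ and locally uniformly bounded above, with $\phi_n\to\phi$ a.e. If the mean of $\phi$ over $|x|=e^\mu$ tends to $+\infty$ as $|\mu|\to\infty$, then $\sS\phi_n\to\sS\phi$.
\end{lemma}
\begin{proof}
By the compactness theorem for subharmonic functions, $\phi_n\to\phi$ in $L^1_{\rm loc}$. The circular means are convex in $\mu$ and converge in $L^1_{\rm loc}(\R)$, hence locally uniformly. By convexity and the growth of the limit, their minima are eventually attained in a fixed interval.
\end{proof}

\section{Determinants on boxes}\label{sec:box}
Throughout this section $r\geq2$ and $F_d=\{-r,\dots,r\}^d$. For $d=0$ a symbol is a number $b$, and $T(b)=b$.

\subsection{Irreducibility of the determinant}
\begin{lemma}\label{l:irr}
For every box in $\Z^d$, the polynomial $b\mapsto\det T_{n_1,\dots,n_d}(b)$ on $\C^{F_d}$ is irreducible.
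\end{lemma}
\begin{proof}
The polynomial is monic in the constant term $b_0$. It is therefore enough to find a specialization of some other coefficients that is irreducible.

For $d=1$ take $b=y+b_0+b_{-1}y^{-1}+b_{-2}y^{-2}$. The determinant is squarefree, since $T_n(y+y^{-1})$ has simple eigenvalues. By its three-step recurrence it equals $(-1)^nh_n(y_1,y_2,y_3)$, where $y_1,y_2,y_3$ are the roots of $y^2b$ and $h_n$ is the complete symmetric polynomial. So it suffices to show that the surface $h_n=0$ is irreducible. This is known, see \cite{DZ09}, and we recall an argument.

The points with distinct coordinates are dense in the surface, because $h_n(1,1,1)\neq0$ shows that no $y_i-y_j$ divides $h_n$. Moreover,
\[
h_n\prod_{i<j}(y_j-y_i)=\det(1,y_i,y_i^{n+2})_{1\leq i\leq3}.
\]
Thus these points are the ordered triples of distinct roots of the trinomials $y^{n+2}+sy+t$. The monodromy group of the trinomials is the full symmetric group, because $y^{n+2}+y$ has simple critical points with distinct critical values. It is transitive on ordered triples, which proves the claim.

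For $d\geq2$ take $b=b_0+\sum_lg_l(\zeta_l)$, with $g_l$ having no constant term. The eigenvalues of $T(b-b_0)$ are the sums $\sum\sigma_l$, where $\sigma_l$ is an eigenvalue of $T_{n_l}(g_l)$. They are distinct for $g_l=\varepsilon^l(\zeta_l+\zeta_l^{-1})$ and small $\varepsilon>0$, so the determinant is squarefree. By the case $d=1$ the pairs $(g_l,\sigma_l)$ form an irreducible variety. The zero set of the determinant is an image of the product of these varieties, so it is irreducible.
\end{proof}

\subsection{Monodromy of the roots}
Let $d\geq1$ and write $p\in\C^{F_d}$ as $p(x)=\sum_{|i|\leq r}p_ix^i$, with $x=\zeta_1$ and $p_i\in\C^{F_{d-1}}$. Fix a box $n'=(n_2,\dots,n_d)$ with $w$ points. Put $D(b)=\det T_{n'}(b)$ and $Z=D^{-1}(0)$. We apply Section \ref{sec:gen} to
\[
A(x)=T_{n'}(p(x)),\qquad Q(x)=D(p(x)).
\]
Let $\Omega\subset\C^{F_d}$ be the Zariski open set on which $Q$ has $2m$ simple roots in $\C^*$. The following proof is the uniform position argument of algebraic geometry, cf.\ \cite{Ha79}.

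\begin{lemma}\label{l:mono}
The set $\Omega$ is not empty, and the monodromy group of the roots over $\Omega$ is the full symmetric group. For a.e.\ $p$ the roots have distinct moduli.
\end{lemma}
\begin{proof}
By Lemma \ref{l:irr}, the set where $D=dD=0$ has codimension at least $2$. Choose $b\in Z$ outside it, and consider
\[
p(x)=b+x^{-1}(x-1)^2g(x),\qquad g(x)=\sum_{|i|<r}g_ix^i,\quad g_i\in\C^{F_{d-1}} .
\]
For generic $g$ we have $D(p_{\pm r})\neq0$ and $dD_b(g(1))\neq0$, so $x=1$ is a root of order exactly two. The map $(x,g)\mapsto p(x)$ is a submersion for $x\neq0,1$. By a dimension count and Sard's theorem, all other roots are simple for generic $g$. Now add $tb'$ to $p(x)$, where $dD_b(b')\neq0$. As $t$ goes once around $0$, the two roots near $1$ are exchanged and the others return to their places. Hence $\Omega\neq\emptyset$ and the group contains a transposition.

Next, consider
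\[
\mathcal X=\{(p,x,x');\ x,x'\in\C^*,\ x\neq x',\ p(x)\in Z,\ p(x')\in Z\}.
\]
We can use $p(x),p(x')$ as coordinates in place of $p_0,p_1$. Then $\mathcal X$ becomes the product of $\{x\neq x'\}$, $Z\times Z$ and a vector space. It is thus irreducible, of dimension $|F_d|$. Its part over $\Omega$ is connected, so the group is doubly transitive and contains all transpositions. Finally, $|x|=|x'|$ defines a real hypersurface in $\mathcal X$, whose projection to $\C^{F_d}$ has measure zero.
\end{proof}

\begin{prop}\label{p:box}
For a.e.\ $p\in\C^{F_d}$ and $1\leq k\leq d$,
\begin{equation}\label{partial}
\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}U_{n_1,\dots,n_d}(p)=\sS_{\zeta_1}\cdots\sS_{\zeta_k}U_{n_{k+1},\dots,n_d}\big(p(\zeta_1,\dots,\zeta_k,\cdot)\big).
\end{equation}
For $k=d$ the right hand side is $\Psi(p)$.
\end{prop}
\begin{proof}
\emph{1.} Let $k=1$. On $\Omega$ all $I$ are admissible. Lemma \ref{l:transfer} and \eqref{power} give \eqref{widom0} with $C_I=e^*(f_I)f_I^*(e)$, and $\sum_IC_I=1$. The number $C_I$ depends only on the eigenlines of $\sB^{-1}\sA$. It is therefore a holomorphic function on the covering of $\Omega$ formed by the pairs ($p$, a set of $m$ roots). This covering is connected by Lemma \ref{l:mono}, and the function is not identically zero. Hence for a.e.\ $p$ all the $C_I$ are non-zero and one $|\lambda_I|$ is strictly the largest. Now \eqref{radius} gives \eqref{partial}.

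\emph{2.} Let $\mathcal P_d$ be the class of plurisubharmonic functions $V\not\equiv-\infty$ on $\C^{F_d}$ such that $V(tb)=V(b)+\log|t|$ and $V(b)\leq\log\|b\|_{\ell^1}$. It contains the $U_{n_1,\dots,n_d}$. For $V\in\mathcal P_{d-1}$ set $(\sS V)(p)=\sS_xV(p(x))$. The submean inequality at $x=\infty$ and at $x=0$ gives
\begin{equation}\label{coerc}
\frac1{2\pi}\int_0^{2\pi}V(p(e^{\mu+i\theta}))\,d\theta\geq\max_\pm\big(V(p_{\pm r})\pm r\mu\big).
\end{equation}
It follows that $\sS V\in\mathcal P_d$. If $V_n\to V$ a.e.\ within $\mathcal P_{d-1}$, then Fubini's theorem, \eqref{coerc} and Lemma \ref{l:S} show that $\sS V_n\to\sS V$ a.e. By step 1, $U_{n_k,\dots,n_d}\to\sS U_{n_{k+1},\dots,n_d}$ a.e.\ as $n_k\to\infty$. Applying $\sS$ another $k-1$ times yields \eqref{partial} by induction.
\end{proof}

\section{Estimates for nine-point symbols}\label{sec:nine}
Let $F=\{-1,0,1\}^2$, write $p=\alpha(x)y+\beta(x)+\gamma(x)y^{-1}$, and let $A(x)=T_W(p(x,\cdot))$.

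\subsection{The modes of a strip}
For $c\in[-1,1]$ consider the system
\begin{equation}\label{sys}
\alpha(x)\rho^2=\gamma(x),\qquad\beta(x)+2c\,\alpha(x)\rho=0,\qquad(x,\rho)\in(\C^*)^2 .
\end{equation}
Then $x$ is a root of the quartic $x^2(\beta^2-4c^2\alpha\gamma)$, whose coefficient of $x^4$ we denote by $h=h(p,c)$. We call $(p,c)$ \emph{regular} if $h\neq0$ and \eqref{sys} has four solutions with non-zero Jacobian. There cannot be more. Indeed, such a solution has $\alpha(x)\neq0$, so $x$ determines $\rho$ if $c\neq0$; if $c=0$ there are at most two values of $x$, each with two values of $\rho$. The regular pairs form an open semialgebraic set, and for fixed $c$ the condition is complex constructible in $p$. We call $p$ \emph{regular} if $(p,c)$ is regular for all $c\in[-1,1]$.

Let $\vartheta_k=k\pi/(W+1)$ and $c_k=\cos\vartheta_k$, $1\leq k\leq W$, and suppose that all $(p,c_k)$ are regular. A \emph{mode} is a triple $(k,x,\rho)$, where $(x,\rho)$ is one of the four solutions for $c=c_k$, modulo the identification of $(k,x,\rho)$ with $(W+1-k,x,-\rho)$. There are $2W$ modes. The vector
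\begin{equation}\label{phi}
\varphi=\big(h^2x\alpha(x)\big)^W\big(\rho^j\sin j\vartheta_k\big)_{1\leq j\leq W}
\end{equation}
is determined by the mode up to sign, and $A(x)\varphi=0$. For a set $I$ of $W$ modes, let $\delta_I$ be the determinant of the corresponding vectors.

When $p$ stays in a bounded set, $hx$ is bounded. So are $h^2x\alpha$ and $(h^2x\alpha\rho)^2=(h^2x\alpha)(h^2x\gamma)$. Therefore, on bounded sets of symbols,
\begin{equation}\label{upper}
|\delta_I|\leq e^{CW^2}.
\end{equation}

\subsection{A lower bound on the boundary determinants}
We use the following standard form of Cartan's estimate, which follows from \cite[Theorem 4.4.5]{Ho90} by a covering argument. Let $\mathcal K,\mathcal K'$ be compact subsets of a domain in $\C^n$. There is a constant $C$ such that every plurisubharmonic $u\leq0$ on the domain with $\sup_{\mathcal K'}u\geq-H$, $H>0$, satisfies
\begin{equation}\label{cartan}
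\mathrm{meas}\,(\mathcal K\cap\{u\leq-\tau H\})\leq Ce^{-\tau/C},\qquad\tau>0 .
\end{equation}

\begin{lemma}\label{l:lower}
There is an absolute integer $C_1\geq2$ such that a.e.\ $p$ is regular and satisfies $|\delta_I|\geq\exp(-W^{C_1})$ for all $I$ and all large $W$.
\end{lemma}
\begin{proof}
\emph{1. One symbol.} Take
\[
\alpha=\varepsilon,\qquad\beta=x-x^{-1},\qquad\gamma=\tfrac\varepsilon2\big(s^2+1+(s^2-1)x\big),\qquad\tfrac12<|s|<2 .
\]
Divide the first equation of \eqref{sys} by $\varepsilon$. At $\varepsilon=0$ the system then has the non-degenerate solutions $(1,\pm s)$, $(-1,\pm1)$. They continue holomorphically to $|\varepsilon|<\varepsilon_0$, with $\varepsilon_0$ independent of $c$ and $s$. So the symbol is regular for $0<|\varepsilon|<\varepsilon_0$. We represent the modes by the solutions near $(1,s)$ and $(-1,1)$, for $1\leq k\leq W$.

Let $\widetilde\delta_I(\varepsilon,s)$ be $\delta_I$ without the scalar factors in \eqref{phi}. It is holomorphic and bounded by $e^{CW^2}$. Suppose that $I$ has $n$ modes of the first kind. Then $\widetilde\delta_I(0,s)$ is a polynomial in $s$. By Laplace expansion, its coefficient of $s^{n(n+1)/2}$ is
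\[
\pm\det(\sin j\vartheta_k)_{j\leq n}\ \det(\sin j\vartheta_{k'})_{j>n},
\]
where $k$ and $k'$ run over the modes of $I$ of the first and second kind. The first factor has modulus $2^{n(n-1)/2}\prod\sin\vartheta_k\prod_{k<l}|c_k-c_l|$. The second has the same form, since $\sin(W+1-j)\vartheta_k=(-1)^{k+1}\sin j\vartheta_k$. Thus $\sup_{|s|=1}|\widetilde\delta_I(0,s)|\geq e^{-W^3}$ for large $W$.

Apply \eqref{cartan} with $\tau=W^2$, sum over the at most $4^W$ sets $I$, and use the Borel--Cantelli lemma. We obtain a regular symbol $p^\circ$ such that
\begin{equation}\label{base}
|\delta_I(p^\circ)|\geq e^{-W^6}\quad\text{for all $I$ and all large }W .
\end{equation}

\emph{2. A path.} Let $t\mapsto p^t$ parametrize a complex line, with $p^t=p^\circ$ at $t=0$. For fixed $c$, the set of $t$ with $(p^t,c)$ irregular is constructible and misses a neighborhood of $0$, so it is finite. Hence
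\[
K=\{t;\ p^t\text{ is not regular}\}
\]
is a closed semialgebraic set of dimension at most $1$. The number of components is bounded in any semialgebraic family. So the cardinalities of those finite sets, and the number of components of $\C\setminus K$, are bounded by absolute constants. In particular the set $K_W\subset K$ where some $(p^t,c_k)$ is irregular has $\mO(W)$ points.

Fix $t_*\notin K$. Join $0$ to $t_*$ by a path that visits each component of $\C\setminus K$ at most once and crosses $K$ only at smooth points, along normal segments. For each large $W$, slide the crossings along $K$ by $\mO(1/W)$ so that they are at distance at least $W^{-2}$ from $K_W$. A point of a normal segment at a small distance $\sigma$ from the crossing is then at distance at least $\max(\sigma,W^{-2}/2)$ from $K_W$. With $R(t)=\frac18\min(1,\mathrm{dist}(t,K_W))$, we get
\begin{equation}\label{length}
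\int_{\rm path}\frac{|dt|}{R(t)}\leq C_2\log W+\mO(1),
\end{equation}
where $C_2$ is absolute and $\mO(1)$ depends on the line and on $t_*$.

\emph{3. Propagation.} Choose points $t_0=0,t_1,\dots,t_M=t_*$ on the path, the step from $t_j$ having length $R(t_j)$, or less for the last step. Since $R$ is $\frac18$-Lipschitz, \eqref{length} gives $M\leq2C_2\log W+\mO(1)$. The modes continue analytically along the path and are holomorphic on each disc $D(t_j,8R(t_j))$. Every set $I$ at $t_*$ comes in this way from a set at $0$.

By \eqref{upper}, $u=\log|\delta_I|-CW^2$ is subharmonic and $\leq0$ on these discs. Put $D_j=D(t_j,R(t_j))$. The disc $D_{j+1}$ lies in $D(t_j,4R(t_j))$ and has radius at least $R(t_j)/2$. After rescaling, \eqref{cartan} gives
\[
\sup_{D_{j+1}}u\geq C_3\sup_{D_j}u
\]
with $C_3$ absolute. Starting from \eqref{base}, we find $\sup_{D_M}u\geq-W^{C_4}$ for large $W$, with $C_4$ absolute.

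The disc $D_M$ contains a neighborhood of $t_*$ that is independent of $W$. Use \eqref{cartan} on $D_M$ with $\tau=W^2$, sum over $I$, and apply the Borel--Cantelli lemma. This proves the assertion for a.e.\ $t$ near $t_*$, with any $C_1\geq C_4+2$. As $K$ has measure zero, it holds a.e.\ on each line through $p^\circ$, and hence a.e.\ in $\C^F$.
\end{proof}

\subsection{Spacing of the roots}
\begin{lemma}\label{l:gap}
For a.e.\ $p$ and all large $W$, any two distinct modes satisfy $\big|\log|x/x'|\big|\geq W^{-8}$.
\end{lemma}
\begin{proof}
We work on a closed cube of regular symbols. On it, the four solutions of \eqref{sys} are holomorphic in $p$, continuous in $c\in[-1,1]$, and uniformly separated. The quantities $x,\rho,\alpha(x)$ are bounded away from $0$ and $\infty$.

At a solution, $E=\beta(x)+c(\alpha(x)\rho+\gamma(x)/\rho)$ satisfies $E=\partial_\rho E=0$. Differentiating with respect to the coefficients, we get
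\[
\frac{\partial\log x}{\partial a_{(i,j)}}=\eta\,x^ic^{|j|}\rho^j,\qquad\eta=-\frac1{x\,\partial_xE},
\]
where $\eta$ is bounded away from $0$ and $\infty$. Both $x$ and $c^2=(c\rho)(c/\rho)$ are therefore Lipschitz functions of this gradient. So for two modes
\[
|\nabla\log(x/x')|\geq C^{-1}\big(|x-x'|+|c^2-c'^2|\big).
\]
We claim that the right hand side is at least $1/(CW^2)$. If $c^2\neq c'^2$, this follows from $|c_k^2-c_l^2|=|\sin(\vartheta_k+\vartheta_l)\sin(\vartheta_k-\vartheta_l)|$. Otherwise choose representatives with $c=c'$. If $c\neq0$, then $\rho=-\beta/(2c\alpha)$ and the separation of the solutions give $|x-x'|\geq|c|/C\geq1/(C'W)$. If $c=0$, then $x$ and $x'$ are the two roots of $\beta$. This proves the claim.

The real function $\log|x/x'|$ has bounded second derivatives. Divide the cube into cubes of side $1/(C''W^2)$, on each of which one partial derivative stays of size at least $1/(C'W^2)$. We see that $\{|\log|x/x'||\leq\sigma\}$ has measure $\mO(W^4\sigma)$. For $\sigma=W^{-8}$, the sum over the $\mO(W^2)$ pairs is $\mO(W^{-2})$, and the Borel--Cantelli lemma applies.
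\end{proof}

\subsection{Asymptotics of the determinant}
\begin{prop}\label{p:nine}
For a.e.\ $p$ we have $U_{L,W}(p)\to\Psi(p)$ as $W\to\infty$, $L\geq W^{C_1+10}$.
\end{prop}
\begin{proof}
By Lemma \ref{l:gap}, the modes give $2W$ distinct roots $x_i\in\C^*$ of $Q$, hence all of them. The matrix $S$ with columns $(\varphi_i,x_i\varphi_i)$ diagonalizes $\sB^{-1}\sA$. Lemma \ref{l:transfer}, the Cauchy--Binet formula and Jacobi's formula for the minors of $S^{-1}$ give
\[
\det T_{L,W}(p)=\pm\sum_IC_I\lambda_I^L,\qquad C_I=\pm\frac{\delta_I\,\delta_{I^c}}{\det S}\prod_{i\in I}x_i .
\]
Let $J$ consist of the $W$ largest roots. By \eqref{radius}, \eqref{ssh}, \eqref{coerc} with $r=1$, and Lemma \ref{l:S},
\begin{equation}\label{top}
W^{-1}\log|\lambda_J|\to\Psi(p)>-\infty\quad\text{for a.e. }p .
\end{equation}
By \eqref{upper} and Lemmas \ref{l:lower} and \ref{l:gap}, for $I\neq J$,
\[
|C_I/C_J|\leq e^{CW^{C_1}},\qquad|\lambda_I/\lambda_J|\leq e^{-W^{-8}} .
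\]
Hence $|\det T_{L,W}|=(1+o(1))|C_J||\lambda_J|^L$, uniformly for $L\geq L_0=W^{C_1+9}$.

Since $|\det S|\leq e^{CW^2}$, we have $\log|C_J|\geq-CW^{C_1}$. Taking $L=L_0$ and using \eqref{top} and $\|T_{L,W}\|\leq\|p\|_{\ell^1}$, we also have $\log|C_J|\leq CL_0W$. Thus $U_{L,W}(p)=W^{-1}\log|\lambda_J|+\mO(L_0/L)$.
\end{proof}

\section{Determinants in an arbitrary direction}\label{sec:dir}
Assume \eqref{F} and fix $(v,v')$. After reflections we may suppose that $v_1,v_2\geq0$. Write $k=i(k)v+j(k)v'$, so that $p=\sum a_kx^{i(k)}y^{j(k)}$, and put
\[
Q_w(x)=\det T_w(p(x,\cdot)).
\]
This determinant is unchanged by $y\mapsto1/y$ and by $y\mapsto ty$, $t\in\C^*$. In computing it we may therefore assume that $j(e_1)=v_2$ and $j(e_2)=-v_1$.

\subsection{A matrix with two diagonals}
We recall two facts from \cite[Chapter II]{GK02}. An invertible matrix with non-negative minors is \emph{oscillatory} if its entries just above and just below the diagonal are positive. An oscillatory matrix has simple positive eigenvalues, and its eigenvectors have non-zero first and last coordinates.

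\begin{lemma}\label{l:osc}
Let $v_1,v_2\geq1$, $W=nq$ and $p=a_0+\zeta_1+\zeta_2$. Then
\begin{equation}\label{special}
Q_WQ_{W+1}=a_0\prod_{l=1}^{2n}\big(a_0^q-(-1)^q\sigma_lx\big)
\end{equation}
with distinct positive numbers $\sigma_l$.
\end{lemma}
\begin{proof}
Put $x=t^q$ and replace $y$ by $t^{i(e_2)-i(e_1)}y$. Since $v_1i(e_1)+v_2i(e_2)=1$, we get $Q_w=\det(a_0+tB_w)$, where
\[
(B_wu)(j)=u(j+v_2)+u(j-v_1),\qquad1\leq j\leq w .
\]
Split $u$ into the vectors $u_\kappa=(u(\kappa+qs))_{s\geq0}$, $1\leq\kappa\leq q$. Let $\Gamma$ be the $n\times n$ lower bidiagonal matrix of ones. For $w=W$,
\[
(B_wu)_\kappa=\Gamma u_{\kappa+v_2}\quad(\kappa\leq v_1),\qquad(B_wu)_\kappa=\Gamma^{\mathsf T}u_{\kappa-v_1}\quad(\kappa>v_1).
\]
The classes form a single cycle, because $v_2$ and $q$ are coprime. Following it from $\kappa=v_1+1$, we find
\[
\det(\lambda-B_W)=\det(\lambda^q-H\Pi),\qquad H=\Gamma^{\mathsf T}\Gamma,
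\]
where $\Pi$ is a product of $q-2$ factors $\Gamma$ or $\Gamma^{\mathsf T}$. For $w=W+1$ only the class $\kappa=1$ gains a point, and
\[
\det(\lambda-B_{W+1})=\lambda\det(\lambda^q-H'\Pi),\qquad H'=H+e_ne_n^{\mathsf T}.
\]
The matrix $H'$ is tridiagonal with entries $1,2,1$, so it is invertible with non-negative minors. Hence $H\Pi$, $H'\Pi$, $\Pi H'$ and their transposes are oscillatory.

It remains to exclude a common eigenvalue $\sigma$ of $H\Pi$ and $H'\Pi$. If $f^{\mathsf T}H\Pi=\sigma f^{\mathsf T}$ and $H'\Pi g=\sigma g$ with $f,g\neq0$, then
\[
0=f^{\mathsf T}(H'-H)\Pi g=f_n(\Pi g)_n .
\]
But $f$ and $\Pi g$ are eigenvectors of the oscillatory matrices $(H\Pi)^{\mathsf T}$ and $\Pi H'$, a contradiction.
\end{proof}

\subsection{The roots for a generic symbol}
\begin{lemma}\label{l:generic}
Let $q\mid W$. For a.e.\ $p$, the roots of $Q_WQ_{W+1}$ in $\C^*$ are simple and have distinct moduli.
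\end{lemma}
\begin{proof}
Regard $P=Q_WQ_{W+1}$ as a polynomial in the $a_k$ and $x^{\pm1}$. It is monic in $a_0$, and we normalize its irreducible factors in the same way. A superscript $\flat$ denotes the specialization of Lemma \ref{l:osc}. If $v$ is a coordinate vector we use instead $p=a_0+x+y+y^{-1}$, up to a rescaling of $y$; then $P^\flat$ is a product of factors $a_0+x+\sigma_l$ with distinct $\sigma_l$.

In both cases $P^\flat$ is squarefree, and hence so is $P$. Outside an algebraic hypersurface the roots in $\C^*$ are therefore simple and locally holomorphic in $p$. Suppose that two of them have the same modulus on a set of positive measure. Their ratio is then a constant $\omega\neq1$ with $|\omega|=1$. So there is an irreducible factor $g(x)$ of $P$, depending on $x$, such that $g(\omega x)$ is also a factor.

No factor of $P^\flat$ that depends on $x$ remains a factor after the substitution $x\mapsto\omega x$. Thus we are in the case \eqref{special} and $g^\flat=a_0$. Since $P^\flat$ is squarefree, $g(\omega x)=g(x)$. As $P$ is homogeneous in the coefficients, $g=a_0+\sum_{k\neq0}g_k(x)a_k$. For $p=a_0+a_k\zeta^k$, the polynomial $P$ is a power of $a_0$ if $j(k)\neq0$, and of $a_0+a_kx^{i(k)}$ if $j(k)=0$. Hence
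\[
g=\sum_{iv\in F}a_{iv}x^i .
\]
This depends on $x$, so by convexity $F$ contains $v$ or $-v$. Then $g(\omega x)\neq g(x)$, a contradiction.
\end{proof}

\subsection{Asymptotics of the determinant}
\begin{prop}\label{p:dir}
For a.e.\ $p$ and every $W$ divisible by $q$,
\begin{equation}\label{first}
\lim_{L\to\infty}U_{\Lambda(v;L,W)}(p)=\frac1{W+1}\,\sS_x\log|Q_{W+1}(x)| .
\end{equation}
For a.e.\ $p$ the right hand side tends to $\Psi_v(p)$ as $W\to\infty$.
\end{prop}
\begin{proof}
\emph{1.} Let $A'(x)=T_{W+1}(p(x,\cdot))$, and let $A(x)$ be obtained by replacing its last row with $(0,\dots,0,1)$. Their determinants are $Q_{W+1}$ and $Q_W$. Complete the matrix $T_{\Lambda(v;L,W)}$ to the full parallelogram, with rows of the identity at the $2\ell$ missing sites. Its determinant does not change, so Lemma \ref{l:transfer} gives
\begin{equation}\label{three}
\det T_{\Lambda(v;L,W)}=\pm\,e^*\big(\cM^\ell\,\cM'^{\,L-2\ell}\,\cM^\ell e\big).
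\end{equation}
The numbers $\pm e^*(\cM^ne)$ and $\pm e^*(\cM'^ne)$ are determinants on parallelograms, monic in $a_0$. We may thus assume that none of them vanishes, and that the conclusion of Lemma \ref{l:generic} holds.

\emph{2.} By \eqref{power} there are admissible sets $I$ with $f_I^*(e)\neq0$. Among them exactly one maximizes $|\lambda_I|$. Indeed, suppose that $I\neq\widetilde I$ both do. Let $i$ be the element of their symmetric difference with smallest $|x_i|$, say $i\in I$. The numbers $f_I^*(e)$ are the maximal minors of a $2m\times m$ matrix. By the exchange property for bases, we can replace $i$ with some $j\in\widetilde I\setminus I$ and keep a non-zero minor. This increases $|\lambda_I|$, a contradiction.

The same argument applies to the minors $e^*(f_J)$. Let $I$ and $J$ be the two maximizers, and let $\lambda'_K$ be the dominant eigenvalue of $\cM'$. Since $\ell$ and $L-2\ell$ tend to infinity, \eqref{three} equals
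\[
\pm(\lambda_I\lambda_J)^\ell(\lambda'_K)^{L-2\ell}\Big(e^*(f_J)\,f_J^*(f'_K)\,(f'_K)^*(f_I)\,f_I^*(e)+o(1)\Big).
\]
The two middle factors are non-zero by Lemma \ref{l:rank1}. As $\ell=o(L)$, \eqref{first} follows from \eqref{radius}.

\emph{3.} By \eqref{ssh} and Fubini's theorem, for a.e.\ $p$ the functions $w^{-1}\log|Q_w|$ converge a.e.\ to $\phi=\sS_y\log|p|$. We check the growth condition of Lemma \ref{l:S}. By Jensen's formula, the mean of $\log|\sum b_jy^j|$ over $|y|=e^\nu$ is at least $\log|b_j|+j\nu-C$ for each $j$, where $C$ depends only on the range of exponents. Write $p=\sum b_j(x)y^j$. Since $v_1j(e_1)+v_2j(e_2)=0$,
\[
\phi\geq\frac{v_1}q\log|b_{j(e_1)}|+\frac{v_2}q\log|b_{j(e_2)}|-C .
\]
The same inequality in $x$ shows that the mean of $\phi$ over $|x|=e^\mu$ is at least $\mu/q-C(p)$, provided that $a_{e_1}a_{e_2}\neq0$. With $-e_1,-e_2$ we get $-\mu/q-C(p)$. So Lemma \ref{l:S} applies.
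\end{proof}

\subsection{Long primitive vectors}
The next lemma is a uniform version of the Boyd--Lawton limit theorem \cite{La83}, and the proof is the usual one.

\begin{lemma}\label{l:BL}
We have $\sup_{p\neq0}|\Psi_v(p)-\Phi(p)|\to0$ as $|v|\to\infty$, with the convention that the difference is $0$ when both terms are $-\infty$.
\end{lemma}
\begin{proof}
Let $P(\theta)=\sum_{k\in F}b_ke^{ik\cdot\theta}$ with $\sum|b_k|=1$, and let $v^\perp=(-v_2,v_1)$. We claim that, uniformly in $P$,
\begin{equation}\label{BL}
\frac1{2\pi}\int_0^{2\pi}\log|P(tv^\perp)|\,dt-\frac1{(2\pi)^2}\int_{[0,2\pi]^2}\log|P|\,d\theta\longrightarrow0 .
\end{equation}
The closed curves $t\mapsto tv^\perp$ equidistribute in the torus. So \eqref{BL} holds uniformly when $\log|P|$ is replaced by the compact family of continuous functions $\log\max(|P|,\varepsilon)$.

For large $|v|$ the frequencies $k\cdot v^\perp$, $k\in F$, are distinct. Nazarov's form of Tur\'an's lemma \cite{Na93} states that a trigonometric polynomial with $n$ terms satisfies $\sum|b_k|\leq(C/|E|)^{n-1}\sup_E|P|$ for every measurable $E\subset[0,2\pi]$. Hence $\{t;\ |P(tv^\perp)|\leq\varepsilon\}$ has measure $\mO(\varepsilon^{1/(|F|-1)})$. Averaging over translates gives the same bound on the torus. The truncation error therefore tends to $0$ with $\varepsilon$, uniformly in $P$ and $v$. This proves \eqref{BL}.

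A circle on which $x$ and $|y|$ are constant is a translate of the curve $t\mapsto tv^\perp$ in a torus $|\zeta_j|=e^{\mu_j}$. By \eqref{BL}, the mean of $\log|p|$ over it differs from the mean over that torus by $o(1)$, uniformly in the circle and in $p\neq0$. Now take the infimum in $|y|$, the mean in $\arg x$, and the infimum in $|x|$.
\end{proof}

\section{Convergence of the eigenvalue measures}\label{sec:conv}
\subsection{From potentials to measures}
Let $\xi_n$ be probability measures supported in a fixed disc. Suppose that their potentials converge a.e.\ to a function $V$ that is subharmonic or identically $-\infty$. Along a weakly convergent subsequence, the potentials converge in $L^1_{\rm loc}$ to the potential of the limit. That potential equals $V$ almost everywhere, and hence everywhere. Therefore
\begin{equation}\label{pot}
\xi_n\to\frac1{2\pi}\Delta V,\quad\text{and $V$ is the potential of the limit.}
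\end{equation}

\subsection{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}
All eigenvalues lie in the closed disc of radius $\|p\|_{\ell^1}$ about $0$. By Fubini's theorem, for a.e.\ $p$ the conclusions of Propositions \ref{p:box}, \ref{p:nine} and \ref{p:dir} hold at $p-z$ for a.e.\ $z$. Each limit appearing there is plurisubharmonic in the symbol, and so subharmonic in $z$. We apply \eqref{pot} to each of the successive limits. \qed

\subsection{Proof of Corollary \ref{c1}}
Let $\Psi'=\sS_y\sS_x\log|p|$, and let $p_0$ be as in Section \ref{sec:example}. By \eqref{radius}, $\sS_x\log|p(x,y)|$ is the logarithm of the spectral radius of a matrix that is polynomial in $p$. For each $y$ it thus tends to $\sS_x\log|p_0(x,y)|$ as $p\to p_0$. By \eqref{ex1} and Lemma \ref{l:S}, $\Psi'$ is continuous at $p_0$. The function $\Psi$ is upper semicontinuous. So \eqref{ex2} shows that $\Psi<\Psi'$ near $p_0$.

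Apply Theorem \ref{t1} if $r\geq2$, or Theorem \ref{t2} if $r=1$, with both orders of the variables. For a.e.\ $p$, the measures with potentials $\Psi(p-z)$ and $\Psi'(p-z)$ are both limit points of $\xi_{L,W}(p)$ as $\min(L,W)\to\infty$. For $p$ near $p_0$ these potentials differ at $z=0$. \qed

\subsection{Proof of Theorem \ref{t4}}
Enumerate the sets $F$ satisfying \eqref{F}, and give each $\C^F$ the standard Gaussian measure. Choose primitive vectors $v^{(n)}$ with $|v^{(n)}|\to\infty$. By Proposition \ref{p:dir} we can choose $W_n$, and then $L_n$, so large that $\Lambda_n=\Lambda(v^{(n)};L_n,W_n)$ has the following two properties.
\begin{itemize}
\item $|(\Lambda_n+k)\setminus\Lambda_n|\leq|\Lambda_n|/n$ for $|k|\leq n$.
\item For each of the first $n$ sets $F$, $|U_{\Lambda_n}-\Psi_{v^{(n)}}|\leq1/n$ outside a set of measure $2^{-n}$.
\end{itemize}
The Borel--Cantelli lemma and Lemma \ref{l:BL} give $U_{\Lambda_n}\to\Phi$ a.e. The convergence of the measures follows from Fubini's theorem and \eqref{pot}.

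Finally, let $(\Lambda_n)$ be any F{\o}lner sequence, and let $\mu\in\R^2$, $\varepsilon>0$. The matrix $T=T_{\Lambda_n}(p(e^\mu\,\cdot))$ is diagonally similar to $T_{\Lambda_n}(p)$, so
\[
U_{\Lambda_n}(p)\leq\frac{\mathrm{tr}\log(T^*T+\varepsilon)}{2|\Lambda_n|}\longrightarrow\frac1{2(2\pi)^2}\int_{[0,2\pi]^2}\log\big(|p(e^{\mu+i\theta})|^2+\varepsilon\big)\,d\theta .
\]
The convergence holds for powers of $T^*T$ by the F{\o}lner property, and then for the logarithm by polynomial approximation. Let $\varepsilon\to0$ and minimize over $\mu$. \qed

\begin{thebibliography}{WSW24}
\bibitem[BG05]{BG05} A.~B\"ottcher and S.~M.~Grudsky, \emph{Spectral properties of banded Toeplitz matrices}, SIAM, 2005.
\bibitem[De12]{De12} S.~Delvaux, \emph{Equilibrium problem for the eigenvalues of banded block Toeplitz matrices}, Math. Nachr. 285 (2012), 1935--1962.
\bibitem[DZ09]{DZ09} R.~Dvornicich and U.~Zannier, \emph{Newton functions generating symmetric fields and irreducibility of Schur polynomials}, Adv. Math. 222 (2009), 1982--2003.
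\bibitem[GK02]{GK02} F.~R.~Gantmacher and M.~G.~Krein, \emph{Oscillation matrices and kernels and small vibrations of mechanical systems}, AMS Chelsea, 2002.
\bibitem[Ha79]{Ha79} J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. 46 (1979), 685--724.
\bibitem[Hi67]{Hi67} I.~I.~Hirschman, Jr., \emph{The spectra of certain Toeplitz matrices}, Illinois J. Math. 11 (1967), 145--159.
\bibitem[H\"o90]{Ho90} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.
\bibitem[Ki78]{Ki78} C.~O.~Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.
\bibitem[KS24]{KS24} L.~Koekenbier and H.~Schulz-Baldes, \emph{Transfer matrix analysis of non-hermitian Hamiltonians: asymptotic spectra and topological eigenvalues}, arXiv:2403.18942.
\bibitem[KS26]{KS26} L.~Koekenbier and H.~Schulz-Baldes, \emph{Asymptotic spectra of singular block Toeplitz matrices}, arXiv:2612.01216.
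\bibitem[La83]{La83} W.~M.~Lawton, \emph{A problem of Boyd concerning geometric means of polynomials}, J. Number Theory 16 (1983), 356--362.
\bibitem[Na93]{Na93} F.~L.~Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, Algebra i Analiz 5 (1993), no.~4, 3--66.
\bibitem[SS60]{SS60} P.~Schmidt and F.~Spitzer, \emph{The Toeplitz matrices of an arbitrary Laurent polynomial}, Math. Scand. 8 (1960), 15--38.
\bibitem[WPL25]{WPL25} C.~Wang, J.~Pi, Q.~Liu, Y.~Li and Y.-C.~Liu, \emph{General theory for geometry-dependent non-Hermitian bands}, arXiv:2506.22743.
\bibitem[WSW24]{WSW24} H.-Y.~Wang, F.~Song and Z.~Wang, \emph{Amoeba formulation of non-Bloch band theory in arbitrary dimensions}, Phys. Rev. X 14 (2024), 021011.
\bibitem[Wi74]{Wi74} H.~Widom, \emph{Asymptotic behavior of block Toeplitz matrices and determinants}, Adv. Math. 13 (1974), 284--322.
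\bibitem[XXH24]{XXH24} Y.~Xiong, Z.-Y.~Xing and H.~Hu, \emph{Non-Hermitian skin effect in arbitrary dimensions: non-Bloch band theory and classification}, arXiv:2407.01296.
\bibitem[XHY26]{XHY26} Z.~Xu, J.~Hu and Z.~Yang, \emph{Universal generalized Brillouin zone theory I: review of the spectral approach}, arXiv:2609.23523.
\bibitem[YXL26]{YXL26} S.-Y.~Yuan, W.-T.~Xue and C.~H.~Lee, \emph{Genesis of non-Hermitian spectral scaling}, arXiv:2612.18803.
\bibitem[ZYF22]{ZYF22} K.~Zhang, Z.~Yang and C.~Fang, \emph{Universal non-Hermitian skin effect in two and higher dimensions}, Nature Commun. 13 (2022), 2496.
\end{thebibliography}
\end{document}
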